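\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calj}{{\mathcal J}}
\DeclareMathOperator{\Ind}{Ind}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}
\title[Singular parameters are not cuspidal]{A short proof that singular
parameters of special orthogonal even groups are not cuspidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paniagua-Taboada showed that a discrete Arthur parameter of the split group
$SO_{2n}$ with a block of length $k\ge n+1$ is singular in the sense of Howe
and cannot be cuspidal. We prove this theorem using only linear algebra and
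Fourier analysis on abelian groups. First, we show by a pointwise argument,
valid at every place and without unitarity, that the local representations
have rank at most $2n-k-1$. Next, we show that a cusp form has rank at least
$n-1$. This is a case of a theorem of J.-S.~Li, which earlier proofs quote and
which we obtain from a single exchange of Lagrangian subspaces. The proof works
over any number field and for $n$ of either parity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a number field with adele ring $\A$, and let $G$ be the split group
$SO_{2n}$ over $F$, with $n\ge2$. The discrete part of
$L^2(G(F)\backslash G(\A))$ is the sum of the cuspidal and the residual
spectrum. Arthur \cite{Art89,Art13} organizes it by parameters
\[
\psi=\bigoplus_i\mu_i\otimes sp_{k_i},
\]
where $\mu_i$ is a self-dual cuspidal representation of a general linear group
and $sp_k$ is the irreducible representation of $SL_2(\C)$ of degree $k$. A
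parameter prescribes the Hecke matrices at almost all places, but it does not
say directly whether a representation is cuspidal. The main result of
Paniagua-Taboada \cite[Theorem 3.10, with Corollaries 3.3 and 3.9]{Pan11}
settles this when one block is long. For $n$ even and
\begin{equation}\label{param}
\psi=\epsilon\otimes sp_k\oplus\psi',\qquad \epsilon^2=1,\quad
k\text{ odd},\quad n+1\le k\le 2n-1,
\end{equation}
the representations associated to $\psi$ are singular and do not occur in the
space of cusp forms.

The proof in \cite{Pan11} follows the method of Duke, Howe and Li
\cite{DHL92}. It applies Mackey theory to a unitarily induced representation,
reaches non-unitary inducing data through direct integrals and weak
containment, and then proceeds by induction on $k$. It concludes by quoting
Howe's comparison of local and global rank \cite{How81} and Li's theorem that
cusp forms are not singular \cite{Li92}. Jiang and Liu studied the same
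question for symplectic groups in \cite{JL16}. Their upper bound for wave front
sets \cite{JL21}, combined with Li's theorem, gives another route to
non-cuspidality; that bound rests on the classification of the unramified
unitary dual and on a theorem of Okada. The proof below quotes none of these
results. The only input from representation theory is the Satake
parametrization, which translates the hypothesis.

In {\sc section 2} we fix notation and express rank as annihilation by certain
operators, so that it passes automatically to subquotients.

In {\sc section 3} we bound the rank of the induced representations. We work at
one arbitrary point of the group, instead of decomposing along an open orbit.
This handles all $k$, all inducing data and all places at once.

In {\sc section 4} we prove the two global facts that we need. The first is
Howe's lemma. The second is Li's theorem for $G$: if a Fourier coefficient of a
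cusp form has a radical of dimension at least two, then replacing one vector of
the Lagrangian subspace produces a coefficient with a smaller radical.

Finally, in {\sc section 5} we state and deduce the main theorem.

\section{Rank for $SO_{2n}$}
\subsection{Notations and conventions}
Write $G=SO(V)$, where $V$ has dimension $2n$ and carries a split symmetric
bilinear form $(\,,\,)$. For $a,b\in V$, we regard $a\wedge b$ as the element
$x\mapsto(b,x)a-(a,x)b$ of the Lie algebra of $G$. If $Z$ is a totally
isotropic subspace, then
\[
N_Z=\{1+\alpha\mid \alpha\in\Lambda^2Z\}
\]
is a subgroup of $G$ isomorphic to the additive group of $\Lambda^2Z$. It fixes
$Z^\perp$ pointwise, and $gN_Zg^{-1}=N_{gZ}$ for $g\in G$.

A \emph{Lagrangian} is a totally isotropic $F$-subspace $X$ of dimension $n$.
We allow both families of Lagrangians, so the groups $N_X$ are the unipotent
radicals of all the Siegel parabolic subgroups.

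For a unipotent $F$-group $B$, let $[B]=B(F)\backslash B(\A)$, with total
measure one. A character of $[B]$ means a unitary character of $B(\A)$ trivial
on $B(F)$. If $B\subset G$, if $\xi$ is such a character and if $\phi$ is a
smooth function on $G(F)\backslash G(\A)$, we set
\[
\phi_{B,\xi}(g)=\int_{[B]}\phi(bg)\,\overline{\xi(b)}\,db .
\]
Fix a non-trivial character $\chi$ of $F\backslash\A$. The characters of
$[N_X]$ are the $\chi_T$ given by
\[
\chi_T(1+a\wedge b)=\chi(T(a,b)),
\]
where $T$ runs over the alternating forms on $X$. In the same way, the unitary
characters of $N_X(F_v)$ are the $\chi_T$ with $T$ an alternating form on
$X_v=X\otimes F_v$. We abbreviate $\phi_{N_X,\chi_T}$ to $\phi_{X,T}$.

\subsection{Rank and singularity}
Operators supported on $N_X$ are a classical means of detecting singularity;
see Resnikoff \cite{Res75}, Howe \cite{How81} and Kudla--Rallis \cite{KR94}.
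Let $\cald_v(X)$ be the following space of compactly supported distributions on
$N_X(F_v)$. For $v$ finite, it consists of the measures $h(m)\,dm$ with
$h\in C_c^\infty(N_X(F_v))$. For $v$ infinite, it consists of the distributions
supported at $1$, that is, it is the enveloping algebra. These distributions
act on smooth representations and on Harish-Chandra modules. On functions the
action is
\[
(Df)(g)=\langle D,\,m\mapsto f(gm)\rangle .
\]
The Fourier transforms $\widehat D(T)=\langle D,\chi_T\rangle$ are exactly the
locally constant functions of compact support if $v$ is finite, and the
polynomials in the real coordinates of $T$ if $v$ is infinite. Put
\[
\calj_v(X,d)=\{D\in\cald_v(X)\mid \widehat D(T)=0
\text{ for all $T$ of rank at most $d$}\}.
\]
Then
\begin{equation}\label{separate}
\text{for each $T$ of rank $>d$, some $D\in\calj_v(X,d)$ has }
\widehat D(T)\ne0 .
\end{equation}
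Indeed, take for $\widehat D$ the characteristic function of a small compact
open neighbourhood of $T$ if $v$ is finite, and a suitable minor of size $d+1$
if $v$ is infinite.

\begin{defn}
A smooth function $\phi$ on $G(F)\backslash G(\A)$ has \emph{rank at most $d$}
if $\phi_{X,T}=0$ for every Lagrangian $X$ and every $T$ of rank $>d$. A
representation of $G(F_v)$ has \emph{rank at most $d$} if $\calj_v(X,d)$
annihilates it for every Lagrangian $X$. In both cases, \emph{singular} means
of rank at most $n-2$.
\end{defn}

These are Howe's notions, as used in \cite{Pan11}. For $n$ even, an alternating
form on $X$ is degenerate exactly when its rank is at most $n-2$. Moreover, a
smooth vector $x$ of a unitary representation satisfies
$\|Dx\|^2=\int|\widehat D|^2\,d\nu_x$, where $\nu_x$ is its spectral measure for
$N_X(F_v)$. By \eqref{separate}, a unitary representation therefore has rank at
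most $d$ exactly when its spectrum on each $N_X(F_v)$ consists of forms of rank
at most $d$.

\section{Local results}
Let $k$ be as in \eqref{param} and define $r$ by
\begin{equation}\label{defr}
2r=2n-k-1\le n-2 .
\end{equation}
Let $P$ be the stabilizer of a totally isotropic subspace $E$ of dimension $r$.
Its Levi quotient is $GL(E)\times SO(E^\perp/E)\simeq GL_r\times SO_{k+1}$. Let
$v$ be any place, $\tau$ any smooth representation of $GL_r(F_v)$, and
$\epsilon_v$ a character of $F_v^\times$ with $\epsilon_v^2=1$. We view
$\epsilon_v$ as a character of $SO_{k+1}(F_v)$ through the spinor norm, and we
form the normalized induced representation
\[
I_v(\tau,\epsilon_v)=\Ind_{P(F_v)}^{G(F_v)}(\tau\otimes\epsilon_v).
\]

\subsection{Rank of the induced representations}
The linear algebra in the next proof, an alternating matrix with a large block
of zeros, is that of \cite{DHL92} and \cite[Proposition 3.2]{Pan11}.

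\begin{prop}\label{local}
The representation $I_v(\tau,\epsilon_v)$, and hence each of its subquotients,
has rank at most $2r$.
\end{prop}

\begin{proof}
Fix a Lagrangian $X$, an operator $D\in\calj_v(X,2r)$, a function
$f\in I_v(\tau,\epsilon_v)$ and a point $g\in G(F_v)$. We show that
$(Df)(g)=0$. All groups in this proof are groups of $F_v$-points.

The subspace $Z=\{a\in X_v\mid ga\perp E\}$ has codimension at most $r$ in
$X_v$. The group $gN_Zg^{-1}=N_{gZ}$ fixes $E$ pointwise. It therefore lies in
$P$, and both $\tau$ and the modular character of $P$ are trivial on it. So is
$\epsilon_v$, because every element of $N_{gZ}$ is a square in $N_{gZ}$. Hence
the function $m\mapsto f(gm)$ on $N_X$ factors through $N_X/N_Z$, and it is
enough to show that the image $\overline D$ of $D$ on this quotient is zero.

The characters of $N_X/N_Z$ are the $\chi_T$ with $T$ zero on $Z\times Z$. In a
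basis adapted to $Z$, the matrix of such a form is supported on at most $r$
rows and $r$ columns. Its rank is thus at most $2r$, and $\widehat D(T)=0$. So
the Fourier transform of $\overline D$ vanishes identically, and
$\overline D=0$.
\end{proof}

\subsection{Unramified places}
Let $v$ be a finite place, with residue field of order $q$, at which $\psi$ is
unramified. The block $\epsilon\otimes sp_k$ contributes to the Hecke matrix
the eigenvalues
\begin{equation}\label{string}
\eta q^{j},\qquad j\in\mathbb Z,\quad |j|\le (k-1)/2,
\end{equation}
where $\eta=\pm1$ is the value of $\epsilon_v$ on a uniformizer. We use the
Satake parametrization in the following form \cite{Car79}. The irreducible
unramified representations correspond to the Weyl group orbits of points $t$ of
the dual torus, and the one attached to $t$ is the unique unramified
constituent of the principal series with parameter $t$.

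\begin{lema}\label{satake}
An irreducible unramified representation of $G(F_v)$ whose Hecke matrix has the
numbers \eqref{string} among its eigenvalues is a subquotient of some
$I_v(\tau,\epsilon_v)$.
\end{lema}

\begin{proof}
The eigenvalues are $t_1^{\pm1},\dots,t_n^{\pm1}$, and the Weyl group permutes
the $t_i$ and inverts an even number of them. Since $\eta=\eta^{-1}$, this
parity condition is harmless, and we may assume that
\[
t=(t_1,\dots,t_r,\ \eta q^{(k-1)/2},\dots,\eta q,\ \eta).
\]
The last $(k+1)/2$ entries form the parameter of the character $\epsilon_v$ of
$SO_{k+1}(F_v)$. Let $\tau$ be the unramified principal series of $GL_r(F_v)$
with parameter $(t_1,\dots,t_r)$. By induction in stages,
$I_v(\tau,\epsilon_v)$ is a subquotient of the principal series with parameter
$t$. It has a non-zero spherical vector, so the unramified constituent occurs
in it.
\end{proof}

\section{Global results}
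\subsection{Local and global rank}
The next lemma and the use of density in its proof are due to Howe
\cite{How81}.

\begin{lema}\label{howe}
Let $\pi\simeq\otimes_v\pi_v$ be an irreducible space of automorphic forms on
$G(\A)$, and let $v$ be any place. Then $\pi_v$ has rank at most $d$ if and
only if every $\phi\in\pi$ has rank at most $d$.
\end{lema}

\begin{proof}
Let $G^v=\{g\in G(\A)\mid g_v=1\}$. Every element of $G(F_v)$ is a product of
an even number of reflections, and each reflection is a limit of rational ones.
So $G(F)$ is dense in $G(F_v)$, and $G(F)G^v$ is dense in $G(\A)$. Since $G^v$
commutes with $N_X(F_v)$, we have
\begin{equation}\label{multiplier}
(D\phi)_{X,T}(g)=\widehat D(T)\,\phi_{X,T}(g)
\qquad\text{for } g\in G^v,\ D\in\cald_v(X).
\end{equation}

Suppose that every $\phi\in\pi$ has rank at most $d$, and let
$D\in\calj_v(X,d)$. The right side of \eqref{multiplier} is zero for all $T$.
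Hence $D\phi$ vanishes on $G^v$, then on $G(F)G^v$, and then everywhere. So $D$
annihilates $\pi_v$.

Conversely, suppose that $\pi_v$ has rank at most $d$. By \eqref{separate} and
\eqref{multiplier}, $\phi_{X,T}$ vanishes on $G^v$ for every $X$ and every $T$
of rank $>d$. For $\gamma\in G(F)$ we have
$\phi_{X,T}(\gamma g)=\phi_{\gamma^{-1}X,\,T\circ\gamma}(g)$. So these
coefficients vanish on $G(F)G^v$, and hence everywhere.
\end{proof}

\subsection{Cusp forms are not singular}
Proposition \ref{cusp} below is Li's theorem \cite{Li92} for $G$, in the form
that we need. Successive abelian Fourier expansions of cusp forms go back to
Piatetski-Shapiro \cite{PS79} and Shalika \cite{Sha74}. Playing a maximal
Fourier coefficient against cuspidality is also a known strategy; see
\cite{Li92}, and \cite{GGS21} for general nilpotent orbits. The point here is
that one may change the Lagrangian at each step, and that the argument then
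needs only the following two standard observations.

\begin{lema}\label{fourier}
Let $A\subset B$ be unipotent $F$-subgroups of $G$, and let $\phi$ be a smooth
function on $G(F)\backslash G(\A)$.
\begin{enumerate}
\item If $\xi$ is a character of $[B]$ and $\phi_{B,\xi}\ne0$, then
$\phi_{A,\xi}\neq0$.
\item Suppose that $B=A\rtimes C$ with $C$ abelian, and that $C(\A)$ fixes the
character $\xi$ of $[A]$. If $\phi_{A,\xi}\ne0$, then $\phi_{B,\xi'}\ne0$ for
some character $\xi'$ of $[B]$ extending $\xi$.
\end{enumerate}
\end{lema}

\begin{proof}
If $A$ is normal in $B$, integrating first over $[A]$ gives (1). In general $B$
is nilpotent, so $A$ is joined to $B$ by a chain of $F$-subgroups, each normal
in the next. For (2), choose $g$ with $\phi_{A,\xi}(g)\ne0$. Then
$c\mapsto\phi_{A,\xi}(cg)$ is a non-zero continuous function on the compact
abelian group $[C]$. Its Fourier coefficients, which cannot all vanish, are the
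numbers $\phi_{B,\xi'}(g)$.
\end{proof}

For an isotropic vector $e\neq0$ and $x\in e^\perp$, put
$u(x)=\exp(e\wedge x)$. The map $u$ identifies $e^\perp/Fe$ with the unipotent
radical $U_e$ of the parabolic subgroup stabilizing the line $Fe$. We have
\begin{equation}\label{transv}
u(x)w=w+(x,w)e\qquad\text{for } w\in e^\perp,
\end{equation}
and $u(x)=1+e\wedge x$ if $x$ is isotropic.

\begin{prop}\label{cusp}
A non-zero cusp form $\phi$ on $G(\A)$ is not singular.
\end{prop}

\begin{proof}
Some coefficient $\phi_{X,T}$ is non-zero. Choose the pair $(X,T)$ with this
property so that the radical $R$ of $T$ has the smallest possible dimension. We
must show that $\dim R\le1$. Suppose instead that $R$ contains two independent
vectors $e$ and $e'$, and define $u$ by means of $e$.

\emph{Step 1: expansion along $U_e$.} Let $Y$ be a Lagrangian complementary to
$X$, and let $Y_0=Y\cap e^\perp$. Then $e^\perp=X\oplus Y_0$, and $Y_0$ is in
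duality with $X/Fe$. By \eqref{transv}, the abelian group $C=u(Y_0)$ acts
faithfully on $X$ and moves each vector by a multiple of $e\in R$. So $C$
normalizes $N_X$, meets it trivially, and fixes $T$. The unipotent group
$S=N_X\rtimes C$ contains $U_e=u(X)u(Y_0)$.

By Lemma \ref{fourier}(2), we have $\phi_{S,\xi}\ne0$ for some character $\xi$
extending $\chi_T$. There is a vector $z\in X$ such that
\[
\xi(u(y))=\chi((z,y))\qquad\text{for } y\in Y_0\otimes\A .
\]
The character $\xi$ is trivial on $u(X\otimes\A)$, because $T(e,\cdot)=0$. If
$z$ were in $Fe$, then $\xi$ would be trivial on all of $U_e(\A)$. By Lemma
\ref{fourier}(1), the constant term of $\phi$ along $U_e$ would then be
non-zero. As $\phi$ is cuspidal, we conclude that $z\notin Fe$.

\emph{Step 2: exchange of $e'$ for a vector of $Y_0$.} The linear forms
$(z,\cdot)$ and $(e',\cdot)$ on $Y_0$ are both non-zero. Choose $y\in Y_0$ at
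which neither vanishes, and set
\[
H=X\cap y^\perp,\qquad X'=H\oplus Fy .
\]
Then $e\in H$, $X=H\oplus Fe'$, and $X'$ is a Lagrangian. The group
$A=N_H\times u(Fy)$ is a subgroup of $S$ and a direct factor of the vector
group $N_{X'}$. Lemma \ref{fourier}(1) gives $\phi_{A,\xi}\ne0$. Lemma
\ref{fourier}(2) then gives an alternating form $T'$ on $X'$ such that
$\phi_{X',T'}\ne0$ and $\chi_{T'}=\xi$ on $A(\A)$. The last condition says that
\[
T'=T\ \text{ on } H\times H,\qquad T'(e,y)=(z,y)\ne0 .
\]
Thus the kernel of $T'(e,\cdot)$ is exactly $H$, and the radical $R'$ of $T'$
lies in $H$. A vector of $R'$ is $T$-orthogonal to $H$, and also to $e'\in R$,
so it belongs to $R$. Hence $R'\subset R\cap H$. Since $e'\notin H$, this gives
$\dim R'<\dim R$, contrary to the choice of $(X,T)$.
\end{proof}

\section{Singular discrete parameters}
An irreducible space of automorphic forms is \emph{of type $\psi$} if, at
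almost every place, its Hecke matrix has the eigenvalues prescribed by $\psi$.
Two kinds of local representations are associated to a parameter \eqref{param}:
the constituents of the representations $I_v(\tau,\epsilon_v)$, which are the
ones studied in \cite{Pan11}, and the local components of the automorphic
representations of type $\psi$. The theorem covers both, at every place.

\begin{teo}\label{main}
Let $\psi=\epsilon\otimes sp_k\oplus\psi'$ be a discrete parameter of the split
group $SO_{2n}$ over a number field, with $\epsilon^2=1$, $k$ odd and
$k\ge n+1$.
\begin{enumerate}
\item At every place $v$, every subquotient of $I_v(\tau,\epsilon_v)$ has rank
at most $2n-k-1$.
\item Let $\pi$ be an irreducible space of automorphic forms which is of type
$\psi$, or which merely has one local component as in \textup{(1)}. Then all
the forms in $\pi$ and all the local components of $\pi$ have rank at most
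$2n-k-1$.
\item All these forms and representations are singular, and none of these local
representations is a component of a cuspidal representation. In particular
$\pi$ is not cuspidal, and if it is square integrable, it lies in the residual
spectrum.
\end{enumerate}
\end{teo}

\begin{proof}
Part (1) is Proposition \ref{local}. If $\pi$ is of type $\psi$, Lemma
\ref{satake} shows that it has a local component as in (1). Lemma \ref{howe}
carries the bound from that place to the forms in $\pi$, and from these forms
to every other place. This proves (2).

Singularity follows from \eqref{defr}. If a cuspidal representation had a
singular local component, its forms would be singular by Lemma \ref{howe},
contradicting Proposition \ref{cusp}. Finally, let $\pi$ be square integrable.
Its orthogonal projection to the cuspidal spectrum is either zero or a cuspidal
representation isomorphic to $\pi$. We have just excluded the second case.
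\end{proof}

\begin{obs}
As in \cite[Remark 3.11]{Pan11}, the theorem is independent of Arthur's
classification, and the endoscopic construction of packets plays no part in its
statement or its proof. The classification serves only to attach a parameter to
each discrete representation. The proof uses nothing about $\psi'$, and it is
enough that the eigenvalues \eqref{string} occur at a single unramified place.
\end{obs}

\end{document}
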